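\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\saws}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of the transition formula for two-sided LERW]{A short proof of the transition formula for infinite two-sided loop-erased random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bene\v{s}, Lawler and Viklund expressed the transition probabilities of the planar infinite two-sided loop-erased random walk (LERW) through a determinant built from a discrete square root. We give a short proof of their formula. We randomize the endpoints of a chordal LERW in a disk in such a way that the formula holds exactly in finite volume, so that no comparison of Poisson kernels is needed. The existence of the discrete square root follows from one application of Green's identity, which also gives the normalizing constant of the measure.
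\end{abstract}

\maketitle

\section{Introduction}

Loop-erased random walk (LERW) is the self-avoiding walk (SAW) that remains when the loops of a simple random walk (SRW) are deleted in the order in which they appear. Run a LERW between two boundary points of a large domain in $\Z^d$, $d\ge2$, and condition it to visit the origin. Lawler \cite{Ltwo} proved that its law near the origin has a limit, which depends neither on the domains nor on the endpoints. This limit is the \emph{infinite two-sided LERW}. Its transition probabilities were found by Bene\v{s}, Lawler and Viklund \cite{BLV}, and the purpose of this note is to give a short proof of their results.

Let $\eta=[\eta_-,\ldots,\eta_+]$ be a finite SAW through $0$ with $|\eta|$ steps, indexed so that $\eta_0=0$. We write $\hat p(\eta)$ for the probability that the two-sided LERW contains $\eta$. If $\zeta\notin\eta$ is a neighbor of $\eta_+$, then $\eta^\zeta$ is $\eta$ followed by a step to $\zeta$. The transition probability $\hat p(\eta^\zeta\mid\eta)=\hat p(\eta^\zeta)/\hat p(\eta)$ is defined whenever $\hat p(\eta)>0$.

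\begin{theorem}[{\cite[Theorem 1.1]{BLV}}]\label{thm1}
For every $d\ge2$,
\[
\hat p(\eta)=(2d)^{-|\eta|}\,F_\eta\,\phi(\eta),\qquad
\hat p(\eta^\zeta\mid\eta)=\frac1{2d}\,G_{\Z^d\setminus\eta}(\zeta,\zeta)\,\frac{\phi(\eta^\zeta)}{\phi(\eta)}.
\]
Here $G$ is the SRW Green's function, $\log F_\eta$ is the loop measure of the loops in $\Z^d\setminus\{0\}$ that meet $\eta$, and $\phi$ is the normalized non-intersection probability defined in Section~\ref{twosec}.
\end{theorem}

This follows quickly from the definition of $\hat p$, and we include the argument in Section~\ref{twosec}. Nearly all of the work in \cite{BLV} goes into a second formula, for the plane $\Z^2=\Z+i\Z$. Let $\Z_+=\{0,1,2,\ldots\}$. For a SRW $S$, let $\tau_+$ be the first $j\ge0$ with $S_j\in\Z_+$ and $\sigma_R$ the first $j\ge0$ with $|S_j|\ge R$. Put $s(x+iy)=1$ for $y\ge0$ and $s(x+iy)=-1$ for $y<0$, and set
\[
v(z)=\lim_{R\to\infty}R^{1/2}\,\Prob^z\{\sigma_R<\tau_+\},\qquad u(z)=s(z)\,v(-\bar z).
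\]
We prove that the limit exists in the Appendix. Give the undirected edges $\{k,k-i\}$, $k=1,2,\ldots$, the weight $q=-1/4$, and all other edges the weight $q=1/4$. Let $L^q,G^q,H^q$ be the Laplacian, Green's function and Poisson kernel for these weights (see Section~\ref{defs}), and for $f=u,v$ let
\begin{equation}\label{feta}
f_\eta(z)=f(z)-\sum_{y\in\eta}H^q_{\Z^2\setminus\eta}(z,y)\,f(y).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{BLV}}]\label{thm2}
If $d=2$ and $\eta_1=1$, then
\[
\hat p(\eta^\zeta\mid\eta)=\frac14\,G^q_{\Z^2\setminus\eta}(\zeta,\zeta)\left|\frac{D^q(\eta^\zeta)}{D^q(\eta)}\right|,
\]
where
\begin{equation}\label{Dq}
D^q(\eta)=\det\begin{bmatrix}L^qv_\eta(\eta_-)&L^qv_\eta(\eta_+)\\ L^qu_\eta(\eta_-)&L^qu_\eta(\eta_+)\end{bmatrix}.
\end{equation}
\end{theorem}

The proof in \cite{BLV}, which is the only one we know of, fixes the two endpoints of the LERW. Fomin's identity then gives a determinant of signed Poisson kernels, and one must show that these kernels, rescaled, converge to $u_\eta$ and $v_\eta$. That is done with Beurling estimates for signed weights, couplings of conditioned walks in slit domains, and the KMT approximation.

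We instead choose the endpoints to fit the functions. Before the limit $R\to\infty$ is taken, $u$ and $v$ already solve Dirichlet problems for $L^q$ in a punctured disk, with boundary values $0$ and $\pm1$. Their determinant is therefore \emph{exactly} a linear combination of chordal LERW weights, summed over pairs of endpoints. The main observation is that all the coefficients are nonnegative. After normalization the combination is an average of LERW probabilities, and so it converges to $\hat p$. The only analysis left is the existence of $v$. We obtain it by applying Green's identity to the escape probability and its horizontal increment.

None of the three tools just listed is used. As in \cite{BLV}, we take from \cite{Ltwo} the theorem that defines $\hat p$. Otherwise we need only the standard formula for the law of LERW, the invariance principle, and the interior difference estimate for discrete harmonic functions. The proof also gives a closed formula for $\hat p(\eta)$ itself (Proposition~\ref{main}). We do not reprove the error bound of \cite{BLV} for $v(z)-\frac4\pi\operatorname{Im}\sqrt z$, which is not part of either theorem and is not needed here.

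Several ingredients come from earlier work. The signed weights go back to Kenyon \cite{Ken}. The reflection and parity arguments in Lemmas~\ref{harmonic} and~\ref{signs} are adapted from \cite{Ledge,BLV}, and the use of Fomin's identity \cite{Fom} with signed weights is from \cite{BLVgreen}. The product identity in the Appendix is a lattice form of Rice's path-independent integral around a crack tip \cite{Rice}. It is also related to the factorization of the probability of avoiding a line into two half-line probabilities \cite{Lbook,LLpaper}. The link between a discrete square root and the harmonic measure of the tip of a slit appears in \cite{CHI,GHP}. Kenyon and Wilson \cite{KW} compute the local statistics of the spanning tree around the two-sided path using dimers, and they too recover a slit-plane harmonic function row by row.

\section{The two-sided measure}\label{twosec}

Let $p(z,w)=1/2d$ for neighbors $z,w\in\Z^d$ and $p(z,w)=0$ otherwise, and give a walk $\omega$ the weight $p(\omega)=(2d)^{-|\omega|}$. We say that a walk goes \emph{through} a set $B$ if its endpoints are outside $B$ and all its other vertices are in $B$. For finite $B$, let $\Delta(B)=\det[\delta_{zw}-p(z,w)]_{z,w\in B}$. By Cramer's rule,
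\begin{equation}\label{cramer}
G_B(z,z)=\Delta(B\setminus\{z\})/\Delta(B),\qquad z\in B.
\end{equation}
Write $LE$ for loop erasure. In view of \eqref{cramer}, the standard formula for LERW \cite[Proposition 9.5.1]{LL} says that for a SAW $\gamma$ through $B$,
\begin{equation}\label{LE}
\sum_{\omega\text{ through }B:\ LE(\omega)=\gamma}p(\omega)=p(\gamma)\,\frac{\Delta(B\setminus\gamma)}{\Delta(B)}.
\end{equation}

Let $A\supset\eta$ be finite, with outer vertex boundary $\p A$. For $a,b\in\p A$, let $\saws_A(\eta;a,b)$ be the set of SAWs from $a$ to $b$ through $A$ that contain $\eta$ as a directed segment, and put
\[
Z_A(\eta;a,b)=\sum_{\gamma\in\saws_A(\eta;a,b)}p(\gamma)\,\Delta(A\setminus\gamma).
\]
We write $0$ for the SAW with no steps. By \eqref{LE}, $Z_A(\eta;a,b)/Z_A(0;a,b)$ is the probability that LERW from $a$ to $b$ in $A$ contains $\eta$, given that it visits $0$. The following theorem is the definition of $\hat p$.

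\begin{theorem}[{\cite[Theorem 1]{Ltwo}}]\label{Ltwo}
For each $\eta$, the ratio $Z_A(\eta;a,b)/Z_A(0;a,b)$ converges to a limit $\hat p(\eta)$ as $\dist(0,\p A)\to\infty$. The convergence is uniform over finite simply connected $A\ni0$ and over $a,b\in\p A$ with $Z_A(0;a,b)>0$.
\end{theorem}

We may therefore average over the endpoints. Given weights $\mu(a,b)\ge0$, which may depend on $A$, let $Z^\mu_A(\eta)=\sum_{a,b\in\p A}\mu(a,b)Z_A(\eta;a,b)$. Then
\begin{equation}\label{average}
Z^\mu_A(\eta)/Z^\mu_A(0)\longrightarrow\hat p(\eta),
\end{equation}
provided that $Z_A^\mu(0)>0$. Taking $\mu=1$ and $A$ a centered cube shows that $\hat p(\eta)=1/2d$ when $|\eta|=1$.

We now define the quantities in Theorem~\ref{thm1}. List the vertices of $\eta$ in any order as $x_0=0,x_1,\ldots,x_n$. By \eqref{cramer} and monotone convergence,
\begin{equation}\label{F}
\frac{\Delta(A\setminus\eta)}{\Delta(A\setminus\{0\})}\longrightarrow F_\eta:=\prod_{j=1}^nG_{\Z^d\setminus\{x_0,\ldots,x_{j-1}\}}(x_j,x_j).
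\end{equation}
This product is the exponential of the loop measure in the theorem \cite[Section 9.3]{LL}. Next, start independent SRWs $\omega^+,\omega^-$ at $\eta_+,\eta_-$ and stop them on $\p A$. Let $\phi_A(\eta)$ be the probability that, after time $0$, the walk $\omega^+$ avoids $\eta$ and the walk $\omega^-$ avoids $\eta\cup LE(\omega^+)$. Set $\phi(\eta)=\lim\phi_A(\eta)/\phi_A(0)$, with $A$ as in Theorem~\ref{Ltwo}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
The argument is essentially that of \cite{BLV}. Apply \eqref{LE} to $\omega^+$ in $A\setminus\eta$, and then to $\omega^-$ in $A\setminus(\eta\cup LE(\omega^+))$. The determinants telescope, and we get
\[
Z^1_A(\eta)=p(\eta)\,\Delta(A\setminus\eta)\,\phi_A(\eta).
\]
Divide by the same identity for $\eta=0$. By \eqref{average} and \eqref{F}, the limit $\phi(\eta)$ exists and $\hat p(\eta)=p(\eta)F_\eta\phi(\eta)$. The second formula follows because $F_{\eta^\zeta}=F_\eta\,G_{\Z^d\setminus\eta}(\zeta,\zeta)$.
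\end{proof}

In \cite{BLV} the walk $\eta$ is translated to start at $0$ before $\phi$ is evaluated. This gives the same number: for boxes with $A-\eta_-=-A$ we have $\phi_{A-\eta_-}(\eta-\eta_-)=\phi_A(\eta)$ and $\phi_{A-\eta_-}(0)=\phi_A(0)$.

\section{The two-sided measure in the plane}\label{planesec}

From now on $d=2$. Let $F^q_\eta$ be the product in \eqref{F} with $G^q$ in place of $G$, and let $q(\omega)=\pm4^{-|\omega|}$ be the product of the weights along a walk $\omega$. We will deduce Theorem~\ref{thm2} from the following formula.

\begin{proposition}\label{main}
If $\eta_1=1$, then
\[
\hat p(\eta)=\frac\pi2\,q(\eta)\,F^q_\eta\,D^q(\eta).
\]
\end{proposition}

Section~\ref{defs} introduces the finite-volume versions of $u$ and $v$. Section~\ref{exactsec} proves the formula in a disk, and Section~\ref{limitsec} takes the limit.

\subsection{Signed weights and the square root in a disk}\label{defs}

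Set $q(z,w)=0$ if $z,w$ are not neighbors. We use the following notation.

\begin{itemize}
\item $L^qf(z)=\sum_wq(z,w)f(w)-f(z)$, and $L$ is the same operator with $p$ in place of $q$. On the lattice, ``harmonic'' refers to $L$.

\item For $B\subsetneq\Z^2$, $G^q_B(z,w)$ is the total $q$-weight of the walks from $z$ to $w$ that lie in $B$. For $y\notin B$, $H^q_B(z,y)$ is the total $q$-weight of the walks from $z$ to $y$ with all vertices but the last in $B$; it equals $\delta_{zy}$ if $z\notin B$. These sums converge absolutely, since $|q|=p$.

\item For finite $B$, the matrix $[\delta_{zw}-q(z,w)]_{z,w\in B}$ has inverse $G^q_B$. It is positive definite, because $q$ is symmetric and has spectral radius less than $1$ on $B$. We call its determinant $\Delta^q(B)$. Thus $G_B^q(z,z)>0$ for $z\in B$, and \eqref{cramer} holds for $G^q,\Delta^q$. By dominated convergence, so does \eqref{F}, with limit $F^q_\eta$.

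\item $A=\{z\in\Z^2:|z|<R\}$, where $R$ is large, and
\[
v_R(z)=\Prob^z\{\sigma_R<\tau_+\},\qquad u_R(z)=s(z)\,v_R(-\bar z).
\]
The function $v_R$ vanishes on $\Z_+$, is harmonic in $A\setminus\Z_+$, and satisfies $v_R(\bar z)=v_R(z)$.
\end{itemize}

The next proposition is proved in the Appendix.

\begin{proposition}\label{limitexists}
The limit $v(z)=\lim_{R\to\infty}R^{1/2}v_R(z)$ exists for every $z\in\Z^2$, and $v(-1)\,Lv(0)=2/\pi$.
\end{proposition}

\begin{lemma}\label{harmonic}
$L^qv_R=L^qu_R=0$ on $A\setminus\{0\}$.
\end{lemma}

\begin{proof}
If $z\in A\setminus\Z_+$, a negative edge at $z$ leads to a zero of $v_R$, so $L^qv_R(z)=Lv_R(z)=0$. If $z=k\ge1$, then $4L^qv_R(k)=v_R(k+i)-v_R(k-i)=0$.

For $u_R$, note that $sL^qu_R$ is the Laplacian of $z\mapsto v_R(-\bar z)$ for the weights $s(z)q(z,w)s(w)$. These are negative exactly on the edges $\{k,k-i\}$ with $k\le0$. The same two cases therefore apply, with $-\Z_+$ in place of $\Z_+$.
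\end{proof}

\subsection{An exact identity}\label{exactsec}

We take arguments in $[0,2\pi)$ and give each nonzero complex number $a$ a \emph{type} $t(a)$ as in the table. For $a\in\p A$, the last row is immediate from the definitions of $u_R$ and $v_R$.
\[
\begin{array}{c|cccc}
\arg a&0&(0,\pi)&\pi&(\pi,2\pi)\\ \hline
t(a)&0&1&2&3\\
u_R(a)+iv_R(a)&1&1+i&i&-1+i
\end{array}
\]
Thus $u_R(a)+iv_R(a)$ has argument $t(a)\pi/4$. It follows that
\[
W(a,b):=v_R(a)\,u_R(b)-u_R(a)\,v_R(b),\qquad a,b\in\p A,
\]
has the sign of $t(a)-t(b)$, and vanishes when $t(a)=t(b)$. The next lemma says that this sign cancels the sign of any SAW from $a$ to $b$ that uses the step $[0,1]$.

\begin{lemma}\label{signs}
If $\gamma\in\saws_A([0,1];a,b)$, then
\[
W(a,b)\,q(\gamma)=|W(a,b)|\,p(\gamma),\qquad \Delta^q(A\setminus\gamma)=\Delta(A\setminus\gamma).
\]
\end{lemma}

\begin{proof}
View $\gamma$ as a polygonal curve. Its part in the disk $\{|z|<R\}$ is a crosscut, whose endpoints $a',b'$ lie on the first and last edges of $\gamma$ and have the same types as $a,b$. The negative edges are those crossed by the half-line $\ell=\{x-i\epsilon:x\ge1/2\}$. For small $\epsilon>0$, this half-line starts just to the right of the step $[0,1]$ of $\gamma$, meets $\gamma$ only inside the disk, and leaves the disk at a point $c$ whose argument exceeds those of $a'$ and $b'$.

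The component to the right of the crosscut is bounded by the counterclockwise arc from $a'$ to $b'$. Hence $\ell$ crosses $\gamma$ an even number of times if and only if $c$ is on this arc, that is, if and only if $\arg a'>\arg b'$. When $t(a)\ne t(b)$, this says that $q(\gamma)$ has the sign of $t(a)-t(b)$, which proves the first identity. When $t(a)=t(b)$, both sides vanish.

A loop in $A\setminus\gamma$ does not wind around the initial point of $\ell$, because $\gamma$ joins the face containing that point to the circle $\{|z|=R\}$. So the loop crosses $\ell$ an even number of times, and its $q$-weight equals its $p$-weight. The permutation expansions of the two determinants therefore agree term by term.
\end{proof}

For $\eta\subset A$, define $u_{R,\eta},v_{R,\eta}$ by \eqref{feta}, with $f=u_R,v_R$ and with $A\setminus\eta$ in place of $\Z^2\setminus\eta$. Let $D^q_R(\eta)$ be the determinant \eqref{Dq} formed from these two functions.

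\begin{proposition}\label{exact}
If $\eta\subset A$ and $\eta_1=1$, then
\[
q(\eta)\,\Delta^q(A\setminus\eta)\,D^q_R(\eta)=Z_A^{|W|}(\eta).
\]
\end{proposition}

\begin{proof}
Let $B=A\setminus\eta$. By Lemma~\ref{harmonic}, $v_R=\sum_{y\in\eta\cup\p A}H^q_B(\cdot,y)v_R(y)$ on $A\cup\p A$. Hence $v_{R,\eta}=\sum_{a\in\p A}H^q_B(\cdot,a)v_R(a)$ there, and likewise for $u_{R,\eta}$. For $x\in\eta$ and $a\in\p A$, the value of $L^qH^q_B(\cdot,a)$ at $x$ is
\[
K(x,a)=q(x,a)+\sum_{z,w\in B}q(x,z)\,G^q_B(z,w)\,q(w,a).
\]
By bilinearity,
\begin{equation}\label{bilinear}
D^q_R(\eta)=\sum_{a,b\in\p A}v_R(a)\,u_R(b)\det K_{ab},\qquad
K_{ab}=\begin{bmatrix}K(\eta_-,a)&K(\eta_-,b)\\K(\eta_+,a)&K(\eta_+,b)\end{bmatrix}.
\end{equation}

Let $Y(a,b)$ be the sum of $q(\gamma^-)\,q(\gamma^+)\,\Delta^q(B\setminus(\gamma^-\cup\gamma^+))$ over pairs of disjoint SAWs through $B$, with $\gamma^-$ going from $\eta_-$ to $a$ and $\gamma^+$ from $\eta_+$ to $b$. Fomin's identity states that
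\begin{equation}\label{fomin}
\Delta^q(B)\det K_{ab}=Y(a,b)-Y(b,a).
\end{equation}
We recall a standard proof. Both sides vanish if $a=b$. If $a\ne b$, consider the matrix $[\delta_{zw}-q(z,w)]$ with rows indexed by $(\eta_-,\eta_+,B)$ and columns by $(a,b,B)$. The Schur complement of its $B\times B$ block is $-K_{ab}$, so its determinant is the left side of \eqref{fomin}. On the other hand, a nonzero term in its permutation expansion consists of two disjoint SAWs $\gamma^\pm$ from $\eta_\pm$ to $\{a,b\}$ and a permutation of the rest of $B$. Summing over the latter gives $\Delta^q(B\setminus(\gamma^-\cup\gamma^+))$. When $a,b$ are identified with $\eta_-,\eta_+$, the two SAWs form two cycles if $\gamma^-$ ends at $a$, and one cycle otherwise. Each of these cycles contributes minus its $q$-weight. This proves \eqref{fomin}.

Substitute \eqref{fomin} in \eqref{bilinear} and exchange $a$ and $b$ in the second term. This gives $\Delta^q(B)D^q_R(\eta)=\sum_{a,b}W(a,b)Y(a,b)$. Joining the reversal of $\gamma^-$, $\eta$ and $\gamma^+$ into one SAW $\gamma$, we obtain
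\[
q(\eta)\,\Delta^q(B)\,D^q_R(\eta)=\sum_{a,b\in\p A}\ \sum_{\gamma\in\saws_A(\eta;a,b)}W(a,b)\,q(\gamma)\,\Delta^q(A\setminus\gamma).
\]
By Lemma~\ref{signs}, the right side is $Z^{|W|}_A(\eta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{main} and Theorem~\ref{thm2}}\label{limitsec}

\begin{proof}[Proof of Proposition~\ref{main}]
Write $\Phi(\eta)=q(\eta)F^q_\eta D^q(\eta)$. The determinant $D^q_R(\eta)$ involves only the values of $u_R$, $v_R$ and $H^q_{A\setminus\eta}(\cdot,y)$, $y\in\eta$, on a fixed finite set. By Proposition~\ref{limitexists} and dominated convergence, $R\,D^q_R(\eta)\to D^q(\eta)$. So Proposition~\ref{exact} and the signed version of \eqref{F} give
\begin{equation}\label{limit}
\frac{R}{\Delta^q(A\setminus\{0\})}\,Z_A^{|W|}(\eta)\longrightarrow\Phi(\eta).
\end{equation}

To normalize, we compute $\Phi$ for the single step $e=[0,1]$. By Lemma~\ref{harmonic}, $L^qv(1)=L^qu(1)=0$. Since $v_e=v$ and no edge at $0$ is negative, we get $D^q(e)=Lv(0)\,L^qu_e(1)$. We have $u(0)=0$ and $u(1)=v(-1)$. Splitting walks at their first visit to $1$ shows that $F^q_e\,H^q_{\Z^2\setminus e}(\cdot,1)=G^q_{\Z^2\setminus\{0\}}(\cdot,1)$, and hence
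\[
F^q_e\,u_e=F^q_e\,u-v(-1)\,G^q_{\Z^2\setminus\{0\}}(\cdot,1).
\]
Applying $L^q$ at $1$ gives $F^q_e\,L^qu_e(1)=v(-1)$. Therefore
\[
\Phi(e)=\tfrac14\,v(-1)\,Lv(0)=\frac1{2\pi}.
\]
In particular $Z_A^{|W|}(0)\ge Z_A^{|W|}(e)>0$ for large $R$. Since $\hat p(e)=1/4$, \eqref{average} and \eqref{limit} now yield
\[
4\,\hat p(\eta)=\lim_{R\to\infty}\frac{Z^{|W|}_A(\eta)}{Z^{|W|}_A(e)}=\frac{\Phi(\eta)}{\Phi(e)}=2\pi\,\Phi(\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Divide the formula of Proposition~\ref{main} for $\eta^\zeta$ by the one for $\eta$, and take absolute values. We have $|q(\eta^\zeta)/q(\eta)|=1/4$ and $F^q_{\eta^\zeta}=F^q_\eta\,G^q_{\Z^2\setminus\eta}(\zeta,\zeta)$. The last factor is nonnegative, being the limit of the positive numbers $G^q_{A\setminus\eta}(\zeta,\zeta)$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{limitexists}}

Write $h=v_R$ and $g(z)=h(z-1)-h(z)$, and let
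\[
U=\{x+iy\in\Z^2:|x|,|y|<R/2\}.
\]
For large $R$, both $h$ and $g$ are harmonic in $U\setminus\Z_+$. Both vanish on $\Z_+$, except that $g(0)=h(-1)$. So only the origin contributes to $\sum_{z\in U}(g\,Lh-h\,Lg)(z)$, and Green's identity reads
\begin{equation}\label{green}
h(-1)\,Lh(0)=\frac14\sum_{\substack{z\in U,\ w\notin U\\|z-w|=1}}\Bigl(g(z)\,[h(w)-h(z)]-h(z)\,[g(w)-g(z)]\Bigr).
\end{equation}
The right side involves only points at distance of order $R$ from the tip of the slit. We first find its asymptotics, and then show that $h/h(-1)$ converges.

\subsection*{The limit of the boundary sum}
Let $\Omega$ be the open unit disk with $[0,1)$ removed. The probability that Brownian motion from $z=re^{i\theta}$, $0<\theta<2\pi$, leaves $\Omega$ on the unit circle is
\begin{equation}\label{psi}
\psi(z)=\frac2\pi\arg\frac{1+\sqrt z}{1-\sqrt z}=\frac4\pi\sum_{j=1,3,5,\ldots}\frac{r^{j/2}}{j}\sin\frac{j\theta}2.
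\end{equation}
Set $\psi=0$ on the slit, and let $\chi=-\p_x\psi$. A lattice walk cannot cross $[0,\infty)$ without visiting $\Z_+$. The invariance principle therefore gives $v_R(z_R)\to\psi(z)$ whenever $z_R/R\to z\in\Omega$.

We use the following classical fact \cite{CFL}. If uniformly bounded discrete harmonic functions, on grids of mesh tending to $0$, converge on a dense subset of an open set, then they and their difference quotients of every order converge locally uniformly to a harmonic function and its corresponding derivatives. (This is the Arzel\`a--Ascoli theorem combined with repeated use of the difference estimate \cite[Theorem 1.7.1]{Lbook}: if $f$ is harmonic in a disk of radius $n$ about $z$ and $|w-z|=1$, then $|f(w)-f(z)|\le c\|f\|_\infty/n$.)

Apply this fact to $h(R\,\cdot)$ in $\Omega$. Apply it also to $(sh)(R\,\cdot)$ in the right half of the unit disk, where this function is harmonic because $h(\bar z)=h(z)$. Near the slit, \eqref{green} involves only horizontal differences, so the factor $s$ plays no role. We conclude that, uniformly over the edges in \eqref{green},
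\begin{equation}\label{conv}
\begin{aligned}
h(z)&=\psi+o(1),&\qquad R\,[h(w)-h(z)]&=\p_n\psi+o(1),\\
R\,g(z)&=\chi+o(1),&R^2\,[g(w)-g(z)]&=\p_n\chi+o(1).
\end{aligned}
\end{equation}
Here $n=w-z$ is the outward normal and the right sides are evaluated at $z/R$. Thus $R$ times the sum in \eqref{green} is, up to $o(1)$, a Riemann sum for
\[
I=\oint(\chi\,\p_n\psi-\psi\,\p_n\chi)\,|dz|
\]
over the boundary of the square $[-\frac12,\frac12]^2$.

The functions $\psi$ and $\chi$ are harmonic in $\Omega$. They are smooth up to each side of $(0,1)$ and vanish there. By Green's theorem we may replace the square by a small circle $|z|=r$. On this circle, \eqref{psi} gives
\[
\psi=\frac4\pi\,r^{1/2}\sin\frac\theta2+O(r^{3/2}),\qquad
\chi=\frac2\pi\,r^{-1/2}\sin\frac\theta2+O(r^{1/2}),
\]
and both expansions may be differentiated in $r$. Letting $r\to0$, we find $I=\frac8{\pi^2}\int_0^{2\pi}\sin^2(\theta/2)\,d\theta=8/\pi$. Hence
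\begin{equation}\label{product}
R\,h(-1)\,Lh(0)\longrightarrow2/\pi.
\end{equation}

\subsection*{The limit of the ratios}
We have $4Lh(0)=h(-1)+2h(i)$. Harmonicity and $h\ge0$ give $h(-1)\ge h(-1+i)/4\ge h(i)/16$. Thus
\begin{equation}\label{compare}
\tfrac14\,h(-1)\le Lh(0)\le9\,h(-1),
\end{equation}
and \eqref{product} shows that $h(-1)\ge cR^{-1/2}$ for some $c>0$ and all large $R$.

By \eqref{conv}, $g=O(1/R)$ on $\p U$. Since $g$ is harmonic in $U\setminus\Z_+$, it follows that for $z\in U$,
\[
g(z)=h(-1)\,\Prob^z\{S\text{ first hits }\Z_+\cup\p U\text{ at }0\}+O(1/R).
\]
The probability increases with $R$. Setting $f_R=h/h(-1)$, we see that $f_R(z-1)-f_R(z)$ converges for every $z$. So $f_R$ converges on a whole horizontal row of $\Z^2$ as soon as it converges at one point of that row.

On the row $y=0$ we have $f_R(0)=0$. On the row $y=1$, symmetry and harmonicity at $-1$ give $2f_R(-1+i)=4-f_R(-2)$. For $y\ge1$, harmonicity at $iy$ expresses $f_R(iy+i)$ through values on the rows $y$ and $y-1$. By induction and symmetry, $f_R$ converges on all of $\Z^2$.

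Finally, \eqref{product} says that $R\,h(-1)^2\,Lf_R(0)\to2/\pi$, and $Lf_R(0)$ has a limit which is at least $1/4$ by \eqref{compare}. Hence $R^{1/2}h(-1)$ converges, and so does $R^{1/2}v_R(z)=R^{1/2}h(-1)f_R(z)$ for every $z$. The identity $v(-1)\,Lv(0)=2/\pi$ is then \eqref{product}. \qed

\end{document}
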